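\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\om{\omega}
\def\Ker{\mathrm{Ker}}
\def\Per{\mathrm{Per}}

\begin{document}

\title{Compact coisotropic reduction of symplectic vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every closed symplectic manifold is the reduced space of a compact coisotropic submanifold of a standard symplectic vector space. If the manifold has dimension $2n$ and its period group has rank $r$, the least possible codimension lies between $r$ and $r+n^2+n+1$, and the lower bound can be attained. This bound comes from a topological fact: pullback to a fibre bundle with closed connected $k$-dimensional fibre has a kernel of dimension at most $k$ on second real cohomology. The existence statement holds for all transversely symplectic foliations of closed manifolds. We give applications to coisotropic branes and to compact foliations with non-Hausdorff leaf space.
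\end{abstract}

\tableofcontents

\section{Introduction}

The objects of this paper are triples $(X,C,q)$. Here $X$ is a symplectic manifold, $C\subset X$ is a \emph{compact} coisotropic submanifold without boundary, and $q:C\to M$ is the quotient by the kernel of the restricted form. We ask which quotients $M$ occur when $X$ is the standard space $(\R^{2N},\om_0)$, and how large the codimension of $C$ has to be.

\medskip

{\bf Universal models for reduction.}
Gotay and Tuynman \cite{GT} proved that a symplectic manifold is a reduction of some $\R^{2N}$ whenever its symplectic class is a finite real combination of integral classes. Their construction passes through cotangent bundles and is not designed to produce compact constraint sets. Compact constraint sets do come from the embedding theorems of Gromov \cite{Gr} and Tischler \cite{Ti}: one embeds an integral $M$ in a projective space and takes its preimage in the sphere. But this preimage is coisotropic only if $M$ is the whole projective space.

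\medskip

{\bf Constraint sets that are both compact and coisotropic.}
The familiar examples are regular levels of proper moment maps \cite{MW}, such as Delzant's presentations of toric manifolds \cite{De}. They give rather special quotients. Indeed, a Hamiltonian action of a compact connected group on $\R^{2N}$ with proper moment map is isomorphic to a linear one \cite{KZ}, so its smooth quotients are K\"ahler. There are also Floer-theoretic obstructions to compact coisotropic embeddings with simply connected leaves \cite{Zi}. We show that no restriction on $M$ remains once the leaves may be chosen freely. Compactness does, however, force the codimension to grow with the number of rationally independent periods of $M$. To our knowledge, neither statement is in the literature.

\medskip

{\bf Results and organization.}
For a closed symplectic manifold $(M,\om)$ of dimension $2n\geq 2$, let $r(\om)$ be the rank of its period group. Let $\kappa(M,\om)$ be the least codimension of a compact coisotropic submanifold of some $\R^{2N}$ with reduced space $(M,\om)$. Our main result, Theorem \ref{thm:main}, says that such submanifolds exist and that
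\begin{equation}\label{eq:main}
r(\om)\ \leq\ \kappa(M,\om)\ \leq\ r(\om)+n^2+n+1 .
\end{equation}
The upper bound can be achieved inside an arbitrarily small ball.

Section \ref{sec:exist} deals with existence. We characterize the closed presymplectic manifolds that embed coisotropically in $\R^{2N}$ after multiplication by a torus. We deduce that every closed presymplectic manifold of positive rank is the base of a principal bundle whose total space so embeds. Stabilizing by small circles is an idea of Audin, Lalonde and Polterovich \cite{ALP} in the Lagrangian case. The other ingredients are Gotay's thickening \cite{Go} and Gromov's $h$-principle.

Section \ref{sec:periods} contains the lower bound. It holds in any ambient manifold: reduction along a compact coisotropic submanifold of codimension $k$ raises the rank of the period group by at most $k$.

Section \ref{sec:appl} shows that the lower bound is sharp and describes some coisotropic submanifolds with unusual transverse geometry.

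\medskip

{\bf Comments on what remains open.}
The estimate \eqref{eq:main} determines $\kappa$ only up to an additive term depending on the dimension. We do not compute $\kappa$ exactly in general, and we do not know whether this term can be made linear in $n$. The groups in our construction act on $C$, and we do not claim that these actions extend to $\R^{2N}$.

\subsection*{Presymplectic forms, reductions and periods}

Manifolds are smooth, connected and without boundary, and a closed manifold is a compact one. A {\bf presymplectic manifold} $(P,\om)$ is a manifold with a closed $2$-form of constant rank $2n$. The distribution $\Ker(\om)$ is then tangent to the {\bf characteristic foliation}. A {\bf coisotropic embedding} into a symplectic manifold $(X,\om_X)$ is an embedding $\iota:P\to X$ with coisotropic image and $\iota^*\om_X=\om$. In this case $\dim X=2(\dim P-n)$.

\begin{definition}
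A symplectic manifold $(M,\om)$ is a {\bf compact reduction of $(X,\om_X)$ of codimension $k$} if there are a compact coisotropic submanifold $C\subset X$ of codimension $k$ and a surjective submersion $q:C\to M$ with connected fibres such that $q^*\om=\om_X|_C$.
\end{definition}

By Ehresmann's theorem, $q$ is then a fibre bundle. Its fibres are the characteristic leaves, which are closed $k$-manifolds, and $\dim X=\dim M+2k$.

The {\bf period group} of a closed $2$-form $\om$ on a manifold $P$ and its rank are
$$ \Per(\om)=\Big\{\int_A\om:\ A\in H_2(P;\Z)\Big\}\subset\R,\qquad r(\om)=\dim_\Q\big(\Per(\om)\otimes\Q\big).$$
If $P$ is closed, then $\Per(\om)$ is free abelian of rank at most $b_2(P)$.

We identify isomorphism classes of symplectic and of complex vector bundles by means of compatible complex structures.

\section{Coisotropic embeddings of closed presymplectic manifolds}\label{sec:exist}

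\subsection{Preliminaries: thickenings and symplectic embeddings}

To a presymplectic manifold $(P,\om)$ of rank $2n$, with $K=\Ker(\om)$, we attach the symplectic vector bundle
$$ E(P):=(TP/K)\oplus(K\oplus K^*).$$
The first summand carries the form induced by $\om$, and the second carries the canonical form. The complex rank of $E(P)$ is $\dim P-n$.

\begin{lemma}\label{lem:E}
Let $(P,\om)$ be presymplectic.
\begin{enumerate}
\item If $P$ is coisotropically embedded in $Y$, then $TY|_P\simeq E(P)$.
\item If $p:P'\to P$ is a principal $G$-bundle and $P'$ carries the form $p^*\om$, then $E(P')\simeq p^*E(P)\oplus\C^{\dim G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a complement $S$ to $K$ in $TP$. It is a symplectic subbundle of $TY|_P$ isomorphic to $TP/K$, and $K$ is Lagrangian in its symplectic orthogonal. A Lagrangian complement identifies that orthogonal with $K\oplus K^*$.

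For (2), the kernel $K'$ of $p^*\om$ is $(Tp)^{-1}(K)$. Hence $TP'/K'\simeq p^*(TP/K)$. Since the vertical bundle of a principal bundle is trivial, $K'\simeq p^*K\oplus\R^{\dim G}$.
\end{proof}

We use the following three known results.

\begin{enumerate}
\item[(G)] (Gotay \cite{Go}.) A neighbourhood of the zero section of $K^*\to P$ has a symplectic form for which the zero section is a coisotropic embedding of $(P,\om)$.

\item[(H)] (Hirsch \cite{Hi}.) If $\dim Y<\dim W$, then every fibrewise injective bundle map $TY\to TW$ is homotopic, through such maps, to the differential of an immersion.

\item[(I)] (Gromov \cite[\S 3.4.2]{Gr}; see \cite[Thm. 12.1.1]{EM}.) Let $(Y,\om_Y)$ and $(W,\om_W)$ be symplectic manifolds with $\dim Y\leq\dim W-4$. Let $f_0:Y\to W$ be an embedding with $f_0^*[\om_W]=[\om_Y]$. Suppose that $Tf_0$ is homotopic to a fibrewise symplectic map $\Phi$ through fibrewise injective bundle maps covering $f_0$. Then $f_0$ is isotopic to an embedding $f_1$ with $f_1^*\om_W=\om_Y$, and $Tf_1$ is homotopic to $\Phi$ through fibrewise symplectic bundle maps.
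\end{enumerate}

\subsection{Stabilization by tori}

We give $P\times T^l$ the pullback of the form on $P$.

\begin{proposition}\label{prop:stable}
Let $(P,\om)$ be a closed presymplectic manifold of dimension $d$ and rank $2n\geq2$. The following are equivalent:
\begin{enumerate}
\item for some $l\geq 0$, the manifold $P\times T^l$ embeds coisotropically in a standard symplectic vector space;
\item $\om$ is exact and $E(P)$ is stably trivial;
\item for every $l\geq n+1$, the manifold $P\times T^l$ embeds coisotropically in every open ball of $\R^{2(d-n+l)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). Assume (1), and restrict to $P\times\{1\}$. The form $\om$ is exact because $\om_0$ is, and $E(P)\oplus\C^l$ is trivial by Lemma \ref{lem:E}. This gives (2).

Now assume (2). Fix $l\geq n+1$, set $N=d-n+l$, and let $W\subset\R^{2N}$ be an open ball. Note that
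\begin{equation}\label{eq:dims}
N\geq d+1,\qquad l\geq 2 .
\end{equation}

By (G), $P$ is coisotropically embedded in a symplectic manifold $(Y,\om_Y)$ of dimension $2(N-l)$. We take $Y$ to be an open disc bundle over $P$. Then $\om_Y$ is exact, and $TY$ is stably trivial by Lemma \ref{lem:E}. A stably trivial complex bundle of rank $N$ over a complex of dimension at most $2N$ is trivial. Since $Y$ retracts onto $P$, there is a symplectic trivialization
$$ TY\oplus\C^l\simeq Y\times\C^N .$$
Its restriction to $TY$ is a fibrewise symplectic map $\Phi:TY\to\C^N$ whose image has trivial symplectic orthogonal. As $T\R^{2N}$ is trivial, $\Phi$ may be regarded as covering any map $Y\to\R^{2N}$.

By (H), there is an immersion $f_0:Y\to\R^{2N}$ with $Tf_0$ homotopic to $\Phi$ through fibrewise injective maps. Since $2N>2d$, a $C^1$-small perturbation supported near $P$ makes $f_0$ injective on $P$. An immersion that is injective on a compact set is an embedding near that set. So, after shrinking the disc bundle $Y$, the map $f_0$ is an embedding with bounded image. Composing with a homothety and a translation, we get $f_0(Y)\subset W$. None of these steps changes the homotopy class of $Tf_0$.

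Both $\om_Y$ and $\om_0$ are exact, and the codimension of $Y$ is $2l\geq4$ by \eqref{eq:dims}. Thus (I) gives a symplectic embedding $f_1:Y\to W$. Its differential is homotopic to $\Phi$ through fibrewise symplectic maps, so its symplectic normal bundle is trivial. By the symplectic neighbourhood theorem \cite{We}, $f_1$ extends to a symplectic embedding into $W$ of a neighbourhood of $Y\times\{0\}$ in the product $Y\times\C^l$.

Because $P$ is compact, this neighbourhood contains
$$ P\times\{|z_1|=\dots=|z_l|=\epsilon\}$$
for small $\epsilon>0$. This is the product of a coisotropic and a Lagrangian submanifold, so it is coisotropic. The induced form is the pullback of $\om$, which proves (3).
\end{proof}

\subsection{Removing the two obstructions}

Both conditions in Proposition \ref{prop:stable}(2) can be met by passing to a principal bundle.

\begin{theorem}\label{thm:exist}
Let $(Q,\om)$ be a closed presymplectic manifold of rank $2n\geq 2$. Put $m=\dim Q-n$ and $r=r(\om)$, and let $l\geq n+1$. There is a principal bundle $q:C\to Q$ with structure group $U(m)\times T^{r+l}$ such that $(C,q^*\om)$ embeds coisotropically in every symplectic manifold of dimension
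$$2(m+m^2+r+l).$$
\end{theorem}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_r$ of $\Per(\om)$. Then $\int_A\om=\sum_j\lambda_j\,a_j(A)$ for homomorphisms $a_j:H_2(Q;\Z)\to\Z$. By the universal coefficient theorem, each $a_j$ is the evaluation of a class $c_j\in H^2(Q;\Z)$, and $[\om]=\sum_j\lambda_jc_j$ in real cohomology.

Let $p:P\to Q$ be the fibre product of the unitary frame bundle of $E(Q)$ with the circle bundles of Euler classes $c_1,\dots,c_r$. It is a principal $U(m)\times T^r$-bundle, so $P$ is closed and connected. We have $p^*c_j=0$ for all $j$, hence $p^*\om$ is exact. The bundle $p^*E(Q)$ is trivial, hence so is $E(P)$ by Lemma \ref{lem:E}(2).

Proposition \ref{prop:stable} now embeds $C=P\times T^l$ coisotropically in an arbitrarily small ball of $\R^{2N}$, where
$$N=\dim P-n+l=m+m^2+r+l .$$
By Darboux's theorem, every symplectic manifold of dimension $2N$ contains such a ball.
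\end{proof}

\begin{remark}[Transverse geometry]\label{rmk:transverse}
The fibres of $q$ are connected and $\Ker(q^*\om)=(Tq)^{-1}\Ker(\om)$. The characteristic leaves of $C$ are therefore the preimages of those of $Q$, and $q$ induces a homeomorphism of leaf spaces. Lifting small transversals by local sections of $q$ identifies the two holonomy pseudogroups, together with their invariant symplectic forms. In this sense, every transversely symplectic foliation of a closed manifold occurs on a compact coisotropic submanifold of some $\R^{2N}$.
\end{remark}

\section{Periods of reduced forms}\label{sec:periods}

The construction above spends one circle on each independent period. One might hope to do better with fibres of small dimension and large first Betti number. We now show that this is impossible.

Throughout Sections \ref{subsec:twisted} and \ref{subsec:kernel}, $q:C\to M$ is a smooth fibre bundle whose fibre $F$ is a closed connected manifold of dimension $k$. No symplectic structure is involved. We identify $F$ with one fibre and fix a smooth triangulation of it, with $b$ simplices in total.

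\subsection{Twisted cohomology of the fibre}\label{subsec:twisted}

For a closed complex $1$-form $\theta$ on a manifold $Z$, let $H^i(Z;\theta)$ be the cohomology of $d+\theta\wedge$ on complex forms. This is the cohomology of $Z$ with coefficients in the rank one local system of solutions of $df+f\theta=0$. In particular it is homotopy invariant.

For $Z=F$, order the vertices of the triangulation. Then $H^i(F;\theta)$ is computed by the spaces $K^i$ of complex simplicial cochains, $0\leq i\leq k$, with differential
\begin{equation}\label{eq:cochains}
(\delta_\theta c)(v_0,\dots,v_{i+1})=e^{\int_{[v_0,v_1]}\theta}\,c(v_1,\dots,v_{i+1})+\sum_{j=1}^{i+1}(-1)^jc(v_0,\dots,\widehat{v_j},\dots,v_{i+1}).
\end{equation}
It follows that $\dim H^i(F;\theta)\leq b$ for every $\theta$.

The next lemma adapts the classical determinant argument showing that a gerbe with a twisted vector bundle of finite rank is torsion.

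\begin{lemma}\label{lem:det}
Let $\eta$ be a closed complex $2$-form on $M$ with $q^*\eta=d\theta$ for a complex $1$-form $\theta$ on $C$. Then $\theta|_F$ is closed. Moreover, if $h=\dim H^i(F;\theta|_F)$ for some $i$, then
$$ h\int_A\eta\ \in\ 2\pi\sqrt{-1}\,\Z\qquad\text{for all }A\in H_2(M;\Z).$$
\end{lemma}

\begin{proof}
The form $q^*\eta$ vanishes on the fibres, which gives the first claim. For the second we may assume $h>0$.

Choose a good open cover $\{U_\alpha\}$ of $M$. Choose $1$-forms $\beta_\alpha$ and functions $f_{\alpha\gamma}$ with
$$ \eta=d\beta_\alpha\ \text{ on }U_\alpha,\qquad \beta_\alpha-\beta_\gamma=df_{\alpha\gamma}\ \text{ on }U_\alpha\cap U_\gamma .$$
The constants $a_{\alpha\gamma\nu}=f_{\alpha\gamma}+f_{\gamma\nu}-f_{\alpha\nu}$ form a \v Cech cocycle representing $[\eta]$, up to a sign convention \cite{BT}.

The form $\theta_\alpha=\theta-q^*\beta_\alpha$ is closed on $q^{-1}(U_\alpha)$. Put
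$$V_\alpha=H^i\big(q^{-1}(U_\alpha);\theta_\alpha\big).$$
The bundle is trivial over $U_\alpha$. By homotopy invariance, restriction is therefore an isomorphism from $V_\alpha$ to the twisted cohomology over any contractible open subset of $U_\alpha$, and to that of any fibre over $U_\alpha$.

Over $U_\alpha\cap U_\gamma$ we have $\theta_\gamma=\theta_\alpha+q^*df_{\alpha\gamma}$. Hence, for every form $\xi$,
$$ (d+\theta_\alpha\wedge)\big(e^{q^*f_{\alpha\gamma}}\xi\big)=e^{q^*f_{\alpha\gamma}}\,(d+\theta_\gamma\wedge)\xi .$$
So multiplication by $e^{q^*f_{\alpha\gamma}}$ defines an isomorphism $g_{\alpha\gamma}:V_\gamma\to V_\alpha$. As $M$ is connected, all the $V_\alpha$ have dimension $h$. Restricting to a triple intersection gives
$$ g_{\alpha\gamma}\,g_{\gamma\nu}=e^{a_{\alpha\gamma\nu}}\,g_{\alpha\nu}.$$

Choose a basis of each $V_\alpha$ and take determinants. We find that $e^{h\,a_{\alpha\gamma\nu}}$ is the coboundary of the cochain of constants $\det g_{\alpha\gamma}\in\C^*$. Thus $h[\eta]$ maps to the trivial class under $\exp:H^2(M;\C)\to H^2(M;\C^*)$. Evaluating on $A$ gives $\exp(h\int_A\eta)=1$.
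\end{proof}

\subsection{The kernel of pullback in degree two}\label{subsec:kernel}

When $M$ is simply connected, the next statement can be deduced from Gottlieb's splitting of tori \cite{Gt}. The proof for general $M$ uses isolated points in the support of twisted cohomology, in the spirit of Milnor \cite{Mi} and Dwyer--Fried \cite{DF}.

\begin{proposition}\label{prop:kernel}
The kernel of $q^*:H^2(M;\R)\to H^2(C;\R)$ has dimension at most $k=\dim F$.
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_s$, with $s\geq1$, be closed real $2$-forms with linearly independent classes such that $q^*\eta_j=d\theta_j$. We must show that $s\leq k$. For $t\in\C^s$, set
$$\eta_t=\sum_j t_j\eta_j,\qquad \theta_t=\sum_jt_j\theta_j .$$

We first claim that
\begin{equation}\label{eq:isolated}
H^\bullet(F;\theta_t|_F)=0\quad\text{for all sufficiently small }t\neq0 .
\end{equation}
By linear independence, there are $A_1,\dots,A_s\in H_2(M;\Z)$ such that
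$$ L:\C^s\to\C^s,\qquad L(t)=\Big(\int_{A_1}\eta_t,\dots,\int_{A_s}\eta_t\Big)$$
is invertible. If some $H^i(F;\theta_t|_F)$ is nonzero, its dimension lies between $1$ and $b$. Lemma \ref{lem:det} then gives $b!\,L(t)\in(2\pi\sqrt{-1}\,\Z)^s$. This confines $t$ to a discrete subgroup of $\C^s$, and \eqref{eq:isolated} follows.

Let $R$ be the ring of germs of holomorphic functions at $0\in\C^s$. It is a regular local ring of dimension $s$. The differential \eqref{eq:cochains} for $\theta_t|_F$ is holomorphic in $t$, so it defines a complex of finitely generated free $R$-modules
$$ \mathcal K^\bullet:\qquad 0\to R\otimes K^0\to R\otimes K^1\to\dots\to R\otimes K^k\to0 .$$
A bounded complex of vector bundles is exact on stalks wherever it is exact on fibres. By \eqref{eq:isolated}, the cohomology of $\mathcal K^\bullet$ is therefore supported at the origin, and so it has finite length.

This cohomology is not zero. Otherwise $\mathcal K^\bullet$ would be split exact, and it would stay exact at $t=0$, whereas $H^0(F;\C)\neq0$.

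Let $i\leq k$ be the least degree with $H^i(\mathcal K^\bullet)\neq0$, and let $D$ be the cokernel of $\mathcal K^{i-1}\to\mathcal K^i$. By minimality of $i$, the sequence
$$ 0\to\mathcal K^0\to\dots\to\mathcal K^i\to D\to0$$
is a free resolution, so $\mathrm{pd}_R\,D\leq i$. On the other hand, $D$ contains the nonzero finite length module $H^i(\mathcal K^\bullet)$, so $\mathrm{depth}_R\,D=0$.

The Auslander--Buchsbaum formula \cite[Thm. 19.1]{Ma} states that $\mathrm{pd}_R\,D+\mathrm{depth}_R\,D=\mathrm{depth}\,R$ for a nonzero finitely generated module of finite projective dimension. Since $\mathrm{depth}\,R=s$, we conclude that $s=\mathrm{pd}_R\,D\leq k$.
\end{proof}

\subsection{The least codimension}

\begin{corollary}\label{cor:periods}
If $(M,\om)$ is a compact reduction of $(X,\om_X)$ of codimension $k$, then
$$ r(\om)\leq r(\om_X)+k .$$
\end{corollary}

\begin{proof}
Let $q:C\to M$ be the quotient map. By Proposition \ref{prop:kernel} and duality, the cokernel of $q_*:H_2(C;\Z)\to H_2(M;\Z)$ has rank at most $k$. Integration of $\om$ maps this cokernel onto $\Per(\om)/\Per(q^*\om)$. Finally, $\Per(q^*\om)\subset\Per(\om_X)$ because $q^*\om=\om_X|_C$.
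\end{proof}

Combining this with Section \ref{sec:exist}, we obtain the main result.

\begin{theorem}\label{thm:main}
Let $(M,\om)$ be a closed symplectic manifold of dimension $2n\geq2$, and let $r=r(\om)$.
\begin{enumerate}
\item If $k\geq r+n^2+n+1$, then $(M,\om)$ is a compact reduction of codimension $k$ of every symplectic manifold of dimension $2(n+k)$. In particular, it is a compact reduction of every ball in $\R^{2N}$ for $N\geq r+(n+1)^2$.
\item If $k<r$, then $(M,\om)$ is not a compact reduction of codimension $k$ of any exact symplectic manifold.
\end{enumerate}
Consequently $r\leq\kappa(M,\om)\leq r+n^2+n+1$.
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{thm:exist} with $Q=M$, $m=n$ and $l=k-r-n^2\geq n+1$. The fibre $U(n)\times T^{r+l}$ is connected and has dimension $k$. Part (2) is Corollary \ref{cor:periods} with $r(\om_X)=0$.
\end{proof}

\section{Applications}\label{sec:appl}

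\subsection{Sharpness and dependence on the symplectic class}

\begin{example}[The lower bound is attained]\label{ex:toric}
Fix $n\geq2$ and $r\geq1$. Starting from $\C P^n$, perform $r-1$ successive small toric blow-ups at fixed points. Choose their sizes so that, together with the area of a line, they are linearly independent over $\Q$. The resulting manifold $(M,\om)$ has $r(\om)=r$, and its moment polytope has $n+r$ facets.

Delzant's construction \cite{De} presents $M$ as a compact reduction of $\C^{n+r}$ of codimension $r$. By Theorem \ref{thm:main}(2), $\kappa(M,\om)=r$. Thus Delzant's presentation has the least codimension among all compact coisotropic presentations of $M$, whether or not they come from a group action.
\end{example}

\begin{corollary}
No symplectic manifold $X$ with $r(\om_X)<\infty$ has all closed symplectic $4$-manifolds among its compact reductions. On the other hand, every closed symplectic $4$-manifold with rational symplectic class is a compact reduction of every ball in $\R^{20}$.
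\end{corollary}

\begin{proof}
By Corollary \ref{cor:periods}, a compact reduction of $X$ has period rank at most $r(\om_X)+\frac12\dim X$. Example \ref{ex:toric} gives $4$-manifolds of arbitrarily large period rank. The second statement is Theorem \ref{thm:main}(1) with $n=2$ and $r=1$.
\end{proof}

\begin{example}[Simply connected $4$-manifolds]
Let $(M,\om)$ be closed, simply connected and of dimension $4$. Let $p:P\to M$ be the principal $T^{b_2(M)}$-bundle whose Euler classes form a basis of $H^2(M;\Z)$. Then $p^*\om$ is exact, and every line bundle on $M$ becomes trivial on $P$.

Stable complex bundles on $M$ are classified by $(c_1,c_2)$. For line bundles $L_1,L_2$, the virtual bundle $(L_1-1)(L_2-1)$ has $c_1=0$ and $c_2=-c_1(L_1)c_1(L_2)$. Since the intersection form is unimodular, it follows that $K(M)$ is additively generated by line bundles. Hence $p^*TM$ is stably trivial, and so is $E(P)$.

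Proposition \ref{prop:stable} with $l=3$ presents $M$ as a compact reduction whose leaves are tori, and
$$ r(\om)\leq\kappa(M,\om)\leq b_2(M)+3 .$$
For a K3 surface, this gives $22\leq\kappa\leq25$ when the K\"ahler class has period rank $22$. For a rational K\"ahler class, Theorem \ref{thm:main} gives $\kappa\leq 8$.
\end{example}

\subsection{Prescribing the transverse geometry}

\begin{example}[Orbifolds and group actions]
The unitary frame bundle of a closed effective symplectic orbifold is a closed presymplectic manifold whose leaf space is that orbifold.

Next, let a finitely generated group $\Gamma$ act by symplectomorphisms on a closed symplectic manifold $M$. Choose a connected normal covering $\tilde\Sigma\to\Sigma$ of a closed surface with deck group $\Gamma$. Then $\tilde\Sigma\times_\Gamma M$ is a closed presymplectic manifold with leaf space $M/\Gamma$.

By Theorem \ref{thm:exist} and Remark \ref{rmk:transverse}, all these spaces are leaf spaces of compact coisotropic submanifolds of some $\R^{2N}$.
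\end{example}

\begin{example}[Coisotropic branes]
Kapustin and Orlov \cite{KO} consider coisotropic submanifolds $C$ equipped with a unitary line bundle with connection. The curvature $B$ must vanish on the characteristic distribution, and $\om^{-1}B$ must be a complex structure on the normal bundle of the characteristic foliation.

On $T^4=\C^2/(\Z+\sqrt{-1}\,\Z)^2$, write $dz_1\wedge dz_2=B+\sqrt{-1}\,\om$. Both real forms are integral, and $(\om^{-1}B)^2=-1$. Let $P\to T^4$ be a circle bundle with Euler class $[\om]$. The pullback of $\om$ is exact, and $E(P)$ is trivial because $\om$ has constant coefficients.

By Proposition \ref{prop:stable}, $P\times T^l$ embeds coisotropically in every ball of $\R^{6+2l}$ for $l\geq3$. The pullback of $B$, being integral, is the normalized curvature of a line bundle, and it satisfies the conditions above. Therefore \emph{every symplectic manifold of dimension at least $12$ contains a compact coisotropic brane that is not Lagrangian}. These branes lie in balls, so they are null-homologous, and we make no claim about gradings.
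\end{example}

\begin{example}[Compact leaves and a non-Hausdorff leaf space]
We start from a Hamiltonian version of the Sullivan--Thurston counterexample to the periodic orbit conjecture \cite{Su}. This version is not ours; as far as we know it is due to D.~B.~A. Epstein. We include the verification.

Let $Z$ be the Heisenberg nilmanifold, a circle bundle over $\R^2/\Z^2$, with coframe
$$e_1=dx,\qquad e_2=dy,\qquad e_3=dz-x\,dy,$$
where the fibre coordinate $z$ has period $1$. On $T^*Z=Z\times\R^3$ consider
$$\om=d(p_1e_1+p_2e_2+u\,e_3),\qquad H=\pi(p_1^2+p_2^2)+u^2-u .$$
The level $Q=\{H=0\}\simeq Z\times S^2$ is regular, and $0\leq u\leq1$ on it. The vector field $V$ defined by $i_V\om=-dH$ spans the characteristic foliation of $Q$. Its equations are
$$ \dot x=2\pi p_1,\qquad \dot y=2\pi p_2,\qquad \dot z=2u-1+x\dot y,$$
$$\dot p_1=-2\pi u\,p_2,\qquad \dot p_2=2\pi u\,p_1,\qquad \dot u=0 .$$

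For $u\in\{0,1\}$ we have $p=0$, and the orbits are the fibres of $Z$. For $0<u<1$, in time $1/u$ the vector $p$ makes one full turn, and $(x,y)$ traces a positively oriented circle of radius $|p|/u$. During this time $z$ increases by
$$ \frac{2u-1}{u}+\frac{\pi|p|^2}{u^2}=\frac{2u-1}{u}+\frac{u-u^2}{u^2}=1 .$$
So all the leaves of $Q$ are circles.

Now follow the orbit starting at $x=y=z=0$, $p=(|p|,0)$ for time $1/(4\pi|p|)$. As $u\to0$ we have $u/|p|\to0$, so $(x,y)$ tends to $(\frac12,0)$. Hence these leaves accumulate on two distinct leaves in $\{u=0\}$, and the leaf space is not Hausdorff.

The form $\om|_Q$ is exact, and $E(Q)\simeq T(T^*Z)|_Q$ is trivial because $Z$ is parallelizable. Proposition \ref{prop:stable} with $d=5$, $n=2$ and $l=3$ yields \emph{a compact coisotropic submanifold of $\R^{12}$ all of whose characteristic leaves are $4$-tori and whose leaf space is not Hausdorff}. We do not know whether a closed hypersurface of some $\R^{2N}$ can have only compact characteristics and a non-Hausdorff leaf space.
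\end{example}

\begin{thebibliography}{99}

\bibitem{ALP} M. Audin, F. Lalonde, L. Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{BT} R. Bott, L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988).

\bibitem{DF} W. G. Dwyer, D. Fried, \emph{Homology of free abelian covers I}, Bull. London Math. Soc. 19 (1987).

\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{Go} M. J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{GT} M. J. Gotay, G. M. Tuynman, \emph{$\R^{2n}$ is a universal symplectic manifold for reduction}, Lett. Math. Phys. 18 (1989).

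\bibitem{Gt} D. H. Gottlieb, \emph{Splitting off tori and the evaluation subgroup of the fundamental group}, Israel J. Math. 66 (1989).

\bibitem{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959).

\bibitem{KO} A. Kapustin, D. Orlov, \emph{Remarks on A-branes, mirror symmetry, and the Fukaya category}, J. Geom. Phys. 48 (2003).

\bibitem{KZ} Y. Karshon, F. Ziltener, \emph{Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard}, arXiv:1607.03627.

\bibitem{MW} J. Marsden, A. Weinstein, \emph{Reduction of symplectic manifolds with symmetry}, Rep. Math. Phys. 5 (1974).

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Mi} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the topology of manifolds, Prindle, Weber \& Schmidt, 1968.

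\bibitem{Su} D. Sullivan, \emph{A counterexample to the periodic orbit conjecture}, Publ. Math. IH\'ES 46 (1976).

\bibitem{Ti} D. Tischler, \emph{Closed $2$-forms and an embedding theorem for symplectic manifolds}, J. Differential Geom. 12 (1977).

\bibitem{We} A. Weinstein, \emph{Lectures on symplectic manifolds}, CBMS Regional Conf. Ser. in Math. 29, Amer. Math. Soc., 1977.

\bibitem{Zi} F. Ziltener, \emph{Coisotropic submanifolds, leaf-wise fixed points, and presymplectic embeddings}, J. Symplectic Geom. 8 (2010).

\end{thebibliography}

\end{document}
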